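# A direct proof of Efrat's Transfer Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efrat's Transfer Theorem gives a condition in $H^2$ that decides when an intersection of kernels of homomorphisms is preserved by an epimorphism of profinite groups. We prove it in about a page, from the definition of $H^2$ and one fact of linear algebra. The proof works with coefficients $\mathbb Z/m$ for every $m\ge2$, and a short supplement removes one of the theorem's two standing hypotheses.

## 1. Introduction

### The theorem

Maps between profinite groups, including cochains, are continuous. Fix $m\ge 2$, put $Z=\mathbb Z/m$, and write $H^2(\Gamma)=H^2(\Gamma,Z)$ with trivial action. Let $\Omega$ be a nonempty set of central extensions of profinite groups
$$\omega:\qquad 0\to Z\to U_\omega\to \bar U_\omega\to 1 .$$
The class $\alpha_\omega\in H^2(\bar U_\omega)$ of $\omega$ is defined as usual. One chooses a continuous section $s_\omega:\bar U_\omega\to U_\omega$, which exists for any epimorphism of profinite groups [Se, Ch. I, §1.2]. Then $\alpha_\omega$ is the class of the cocycle $c_\omega$ given by
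$$s_\omega(u)\,s_\omega(v)=c_\omega(u,v)\,s_\omega(uv).$$
The standing hypotheses are that, for every $\omega\in\Omega$:

* **(I)** the homomorphisms $\bar U_\omega\to U_\omega$ have trivial common kernel;
* **(II)** $Z$ embeds in $\bar U_\omega$.

For a profinite group $\Gamma$, let $T(\Gamma)$ be the common kernel of all homomorphisms $\Gamma\to U_\omega$, $\omega\in\Omega$. Define $\bar T(\Gamma)$ in the same way using the groups $\bar U_\omega$.

Let $\pi:S\to G$ be an epimorphism of profinite groups. Put
$$N=\ker\pi,\qquad K=\bar T(S),\qquad Q=S/K,$$
and **assume throughout that $N\le K$**. Every homomorphism $S\to\bar U_\omega$ then factors through $G$, so $Q=G/\bar T(G)$.

A *representation* will mean a homomorphism $\rho:S\to U_\omega$, for a specified $\omega\in\Omega$. It maps $K$ into $Z$, so it induces a homomorphism $\bar\rho:Q\to\bar U_\omega$. Put $[\rho]=\bar\rho^{\,*}\alpha_\omega\in H^2(Q)$, and
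$$\Pi=\{[\rho]:\rho\text{ a representation}\},\qquad D=\ker\bigl(\inf:H^2(Q)\to H^2(G)\bigr).$$
Thus $\Pi$ is Efrat's set of liftable pullbacks. Angle brackets denote the subgroup generated by a set.

**Theorem 1 (Transfer Theorem).** *Assume (I) and (II). The following are equivalent:*

* **(a)** $\pi(T(S))=T(G)$;
* **(b)** $\langle\Pi\cap D\rangle=\langle\Pi\rangle\cap D$.

No freeness or finite generation is assumed, and $\Omega$ and the groups $U_\omega$ may be infinite.

### Previous work

For $m$ prime, Theorem 1 is due to Efrat [E2, Theorem 7.5 and Remark 7.6]. His version of (I) asks that finitely many homomorphisms suffice. (The statement in the introduction of [E2] calls $\pi$ a homomorphism. Its abstract and Theorem 7.5 concern epimorphisms, and this is necessary; see §3.) Efrat uses the theorem to derive, in a uniform way, the intersection theorems of Mináč–Spira and Efrat–Mináč for absolute Galois groups.

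His proof is the only one I know of the general statement. It occupies §§2–7 of [E2] and has three parts:

1. It develops lemmas on kernels and cokernels in diagrams of bilinear maps.
2. It relates liftings to transgression, using the five-term sequence, the snake lemma, fibre products and Hoechsmann's lemma on embedding problems.
3. It constructs three pairings, called $A$, $B$ and $C$, and proves that they are perfect and compatible.

The implication (b)⇒(a) for free $S$ and unitriangular groups over $\mathbb F_p$ goes back to [E1, Theorem A′]. The underlying duality method is in [EM, §3]. More recently, Mináč, Tân and Trà [MTT] proved a transfer result for generalized unitriangular groups. Their proof also uses transgression, Hoechsmann's lemma and a cokernel–kernel pairing.

### What is new

The main contribution is the proof in §2, which needs none of the apparatus in 1–3. It shows that (a) and (b) are both restatements of one condition, (c) below, on the characters $\rho|_K$.

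Two things make this short. First, we start from representations and not from cohomology classes, so no embedding problem has to be solved. Second, the comparison takes place inside the single group $\operatorname{Hom}(K,Z)$. There Efrat's cokernel–kernel pairing is replaced by the remark that a character kills $N\,T(S)$ exactly when it kills both $N$ and $T(S)$.

The proof allows composite $m$. It also yields the following stronger statement.

**Theorem 2.** *Assume only (I). Then $T(G)/\pi(T(S))$ is abelian of exponent dividing $m$, and*
$$\operatorname{Hom}\bigl(T(G)/\pi(T(S)),\,Z\bigr)\;\cong\;\frac{\langle\Pi\rangle\cap D}{\langle\Pi\cap D\rangle}.$$
*In particular, Theorem 1 holds without (II).*

For prime $m$ and under (II), this isomorphism can be read off from Efrat's pairings. The new points in Theorem 2 are arbitrary $m$ and the removal of (II).

I claim no novelty for the two lemmas below taken separately. Lemma 3 is standard. The cochain in Lemma 4 is an abstract form of the corner matrix entry used by Dwyer [D]. The resulting map $\rho|_K\mapsto[\rho]$ is the transgression up to sign, as is known from [H]; compare [E2, Remarks 4.2(4)]. We do not use that identification, and both lemmas are proved in full.

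## 2. Proof of Theorem 1

A *character* is a homomorphism to $Z$.

**Lemma 3.** *Let $Y$ be a set of characters of a profinite group $\Gamma$. A character $\chi$ of $\Gamma$ lies in $\langle Y\rangle$ if and only if it vanishes on the common kernel of $Y$.*

*Proof.* Necessity is clear. Conversely, $\ker\chi$ is open, so by compactness it contains the kernel of $\psi=(\psi_1,\dots,\psi_r):\Gamma\to Z^r$ for finitely many $\psi_i\in Y$. Thus $\chi=\ell\circ\psi$ for a homomorphism $\ell:\psi(\Gamma)\to Z$. Extend $\ell$ to $Z^r$. (For prime $m$ this is linear algebra. In general, view $Z$ as the $m$-torsion of the divisible group $\mathbb Q/\mathbb Z$.) This expresses $\chi$ as a linear combination of the $\psi_i$. ∎

**Lemma 4.** *Let $L\le K$ be a closed normal subgroup of $S$. Let $\rho_1,\dots,\rho_r$ be representations and $a_1,\dots,a_r$ integers. Then $\sum a_i[\rho_i]$ inflates to zero in $H^2(S/L)$ if and only if $\sum a_i\,\rho_i|_L$ extends to a character of $S$.*

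*Proof.* For a map $f:S\to Z$ put $\partial f(x,y)=f(xy)-f(x)-f(y)$. Write each representation as $\rho(x)=f_\rho(x)\,s_\omega(\bar\rho(xK))$, with $f_\rho:S\to Z$. Since $\rho$ is a homomorphism and $Z$ is central,
$$\partial f_\rho(x,y)=c_\omega\bigl(\bar\rho(xK),\bar\rho(yK)\bigr),\qquad f_\rho(kx)=\rho(k)+f_\rho(x)$$
for $x,y\in S$ and $k\in K$.

Put $f=\sum a_if_{\rho_i}$. By the first identity, $\partial f$ descends to a cocycle on $S/L$ that represents the inflation of $\sum a_i[\rho_i]$. This class is zero if and only if $\partial f=\partial h$ for some $h:S\to Z$ that is constant on cosets of $L$. Setting $\varphi=f-h$, this says that $f-\varphi$ is constant on cosets of $L$ for some character $\varphi$ of $S$. By the second identity, for any character $\varphi$ of $S$,
$$(f-\varphi)(lx)-(f-\varphi)(x)=\sum a_i\rho_i(l)-\varphi(l)\qquad(l\in L,\ x\in S).$$
So $f-\varphi$ is constant on cosets of $L$ exactly when $\varphi$ extends $\sum a_i\,\rho_i|_L$. ∎

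*Proof of Theorem 1.* Let
$$X=\{\rho|_K:\rho\text{ a representation}\}\subseteq\operatorname{Hom}(K,Z).$$
For $H\le K$, let $H^\perp$ be the group of characters of $K$ that vanish on $H$. We show that (a) and (b) are each equivalent to
$$\langle X\cap N^\perp\rangle=\langle X\rangle\cap N^\perp. \tag{c}$$

**(a)⇔(c).** Put $A=N\,T(S)$ and $B=\pi^{-1}(T(G))$, so that (a) says $A=B$. The group $B$ is the common kernel of the representations that kill $N$. These include all composites $S\to\bar U_\omega\to U_\omega$, whose common kernel is $K$ by (I). Hence
$$T(S)\le A\le B\le K .$$
It follows that $T(S)$ is the common kernel of $X$, and $B$ is the common kernel of $X\cap N^\perp$. Lemma 3 gives
$$B^\perp=\langle X\cap N^\perp\rangle,\qquad A^\perp=T(S)^\perp\cap N^\perp=\langle X\rangle\cap N^\perp. \tag{1}$$
Since $K/T(S)$ embeds in $Z^X$, the profinite group $K/A$ is abelian of exponent dividing $m$. Its characters separate points, because each of its finite quotients embeds in a power of $Z$. So $A=B$ if and only if $A^\perp=B^\perp$, which is (c).

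**(b)⇔(c).** By (II), every character of $S$ kills $K$. So Lemma 4 says that
$$\sum a_i[\rho_i]\text{ inflates to }0\text{ in }H^2(S/L)\quad\Longleftrightarrow\quad\sum a_i\,\rho_i|_L=0 .$$
For $L=K$, this shows that
$$\tau:\langle X\rangle\to\langle\Pi\rangle,\qquad \sum a_i\,\rho_i|_K\mapsto\sum a_i[\rho_i],$$
is a well-defined isomorphism, and it maps $X$ onto $\Pi$. For $L=N$, it shows that $\tau(\chi)\in D$ if and only if $\chi\in N^\perp$. Hence $\tau$ carries the two sides of (c) onto the two sides of (b). ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### Proof of Theorem 2

Keep the notation of §2. The two lemmas and the proof of (a)⇔(c) did not use (II).

The map $\pi$ identifies $B/A$ with $T(G)/\pi(T(S))$. This group lies in $K/A$, so it is abelian of exponent dividing $m$. The restriction map $A^\perp\to\operatorname{Hom}(B/A,Z)$ has kernel $B^\perp$. Its image is a subgroup that separates the points of $B/A$, so the map is surjective by Lemma 3. Thus
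$$\operatorname{Hom}(B/A,Z)\cong A^\perp/B^\perp. \tag{2}$$

Let $W$ be the group of restrictions to $K$ of characters of $S$. Since $Z$ is central, the pointwise product of a representation and a character of $S$ is again a representation. Hence $X+W=X$. The trivial representation gives $0\in X$, so $W\subseteq X$.

Lemma 4 with $L=K$ shows that $\tau:\langle X\rangle\to\langle\Pi\rangle$ is still well defined, and that its kernel is $W$. It still maps $X$ onto $\Pi$. Lemma 4 with $L=N$ shows that, for $\chi\in\langle X\rangle$,
$$\tau(\chi)\in D\quad\Longleftrightarrow\quad \chi-w\in N^\perp\ \text{ for some }w\in W .$$
Subtracting an element of $W$ preserves both $X$ and $\langle X\rangle$, and does not change the value of $\tau$. Therefore
$$\tau(X\cap N^\perp)=\Pi\cap D,\qquad \tau(\langle X\rangle\cap N^\perp)=\langle\Pi\rangle\cap D .$$
By (1), $\tau$ maps $B^\perp$ onto $\langle\Pi\cap D\rangle$ and $A^\perp$ onto $\langle\Pi\rangle\cap D$. Its kernel on $A^\perp$ is
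$$W\cap N^\perp\subseteq X\cap N^\perp\subseteq B^\perp .$$
So $\tau$ induces an isomorphism $A^\perp/B^\perp\cong(\langle\Pi\rangle\cap D)/\langle\Pi\cap D\rangle$. Together with (2), this gives the formula. Finally, $B/A$ is trivial if and only if it has no nonzero character, so (a)⇔(b). ∎

### The hypotheses

**Theorem 2 covers new extensions, even for prime $m$.** Take $m=p$ and $\bar U=\mathbb Z_p^2$, and let $U$ be defined by the cocycle $c((a,b),(a',b'))=ab'\bmod p$. The cocycle vanishes on $p\bar U\cong\bar U$, so $\bar U$ embeds in $U$ and (I) holds. Hypothesis (II) fails because $\bar U$ is torsion-free.

**Hypothesis (I) cannot be dropped.** Take $m=2$, let $\Omega$ consist of the extension $\mathrm{SL}_2(\mathbb F_5)\to A_5$, and let $\pi$ be this same map. Then (II) holds, and $N=K=\{\pm1\}$. Thus $Q=G$ and $D=0$, so (b) holds. Clearly $T(S)=1$. The simple group $A_5$ does not embed in $\mathrm{SL}_2(\mathbb F_5)$, which has only one involution. Hence $T(G)=G$, and (a) fails.

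**Surjectivity of $\pi$ cannot be dropped.** Take $m=p$, let $\Omega$ consist of the extension $\mathbb Z/p^2\to\mathbb Z/p$, and let $S=1$ and $G=\mathbb Z/p^3$. Then $T(G)=p^2G\neq0$, so (a) fails. In $H^2(G/\bar T(G))$, every pullback of $\alpha_\omega$ is liftable to $S$. These pullbacks form a subgroup, namely the image of the Bockstein homomorphism, so (b) holds.
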